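\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The F-conjecture for curves in general position]{The F-conjecture for curves in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The F-conjecture for $\M_{0,n}$ is now known to be false. We prove that it holds for curves in general position, for all $n$ and in every characteristic. If a curve of any genus meets the exceptional divisor of Kapranov's morphism $\M_{0,n}\to\PP^{n-3}$ transversally, at general points of the curve, then its class is a sum of F-curves. We prove similar statements for families on general ruled surfaces and for families marked by multisections of non-negative self-intersection.
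\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The one-dimensional boundary strata of $\M_{0,n}$ are called \emph{F-curves}. They span the \emph{F-cone} in $N_1(\M_{0,n})$, and a divisor which is non-negative on this cone is \emph{F-nef}. The F-conjecture predicts that every curve has its class in the F-cone, or equivalently that every F-nef divisor is nef. It would describe the ample cone of every $\M_{g,n}$ \cite{GKM}. It was the hypothesis in Simpson's description of the log canonical models of $\M_{0,n}$, which Fedorchuk and Smyth made unconditional by proving the positivity of the relevant divisors directly \cite{FS}. The conjecture itself has recently been decided.

\begin{theorem}[Keel--McKernan \cite{KM}, Fedorchuk--Mellit \cite{FM}]
The F-conjecture holds for $n\le 8$.
\end{theorem}

\begin{theorem}[Alexeev \cite{A0,Ap}]\label{T:Alexeev}
In every characteristic, the F-conjecture fails for all sufficiently large $n$.
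\end{theorem}

One is left with the question of which curves do satisfy the conjecture. It cannot be answered by writing F-nef divisors as effective sums of boundary divisors, since Pixton showed that this is impossible in general for $n\ge12$ \cite{Pixton}. For large $n$, positive answers have concerned particular kinds of curves: those spanning extremal rays negative for a log canonical divisor $K+\sum a_X\Delta_X$ \cite{KM}, the rigid curves that Castravet and Tevelev break up by reduction modulo a prime \cite{CT}, and the curves given by polynomials of degree one \cite[Remark 3.12]{A0}.

In this paper we show that a counterexample has to be special, in the sense of Brill--Noether theory. Let $E$ be the reduced exceptional divisor of Kapranov's morphism $\M_{0,n}\to\PP^{n-3}$ associated with the $n$th marked point.

\begin{mainresult}
Let $B$ be a smooth projective curve of any genus over an algebraically closed field, and let $z_1,\dots,z_s$ be general points of $B$. Let $n$ be arbitrary, and let $\phi\colon B\to\M_{0,n}$ be any morphism whose image meets $M_{0,n}$ and which satisfies
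\[
\phi^*E\le z_1+\dots+z_s .
\]
Then $\phi_*[B]$ is a linear combination of F-curves with non-negative integer coefficients.
\end{mainresult}

Here ``general'' refers to a single dense open subset of $B^s$, which depends neither on $n$ nor on the degree of $\phi$. The curve $B$ itself need not be general.

One can also impose generality on the total space of a family, or on its marked points. By a \emph{ruled family} we mean a smooth projective surface $S\to B$, whose fibers are reduced nodal curves of genus zero, together with distinct sections $C_1,\dots,C_n$, no three of which have a point in common. Every curve meeting $M_{0,n}$ comes from a ruled family.

\begin{theorem}\label{T:Surfaces}
Let $\beta\in N_1(\M_{0,n})$ be the class of a ruled family.
\begin{itemize}
\item[1.] If $C_a^2\ge-1$ for all but at most one $a$, then $\beta$ lies in the F-cone. This applies to every ruled family on the blow-up of $\PP^1\times\PP^1$ at general points.
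\item[2.] Suppose that $\{1,\dots,n\}=V_1\sqcup\dots\sqcup V_r$ and $(\sum_{a\in V_i}C_a)^2\ge0$ for every $i$. Then the average of $\beta$ under $G=\prod_i\mathrm{Sym}(V_i)$ lies in the F-cone.
\end{itemize}
\end{theorem}

After a base change, part 2 applies to curves in $\M_{0,n}/G$ whose marked points trace out multisections of non-negative self-intersection. Such quotients are the genus-zero moduli spaces that occur in the boundary of $\M_g$.

Let us indicate how the Main Result is proved. Take $B=\PP^1$, and put the last marked point at infinity. The others are then polynomials $x_a$ of degree at most $d$, and the class of the curve records the sets $I_p$ of polynomials that agree at $z_p$. Suppose that $I_p$ and $I_q$ overlap, and let $z_q$ tend to $z_p$. One expects a sum of F-curves to break off, leaving a curve for which $I_p,I_q$ have been replaced by $I_p\cup I_q$ and $I_p\cap I_q$. But the limit may acquire further collisions, and some of the polynomials may become identical. We therefore carry out the degeneration only on numerical classes. Generality of the $z_p$ enters through the inequalities
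\[
\sum_p\max(|I_p\cap T|-1,0)<(d+1)(|T|-1)\qquad (|T|\ge2),
\]
which follow from a theorem of Brakensiek, Gopi and Makam on Reed--Solomon codes \cite{BGM}. These inequalities tell us which polynomials should become identical. They are inherited by each piece of the degeneration, and the F-curves that break off pay for the identifications.

Replacing two sets by their union and intersection is the uncrossing method of combinatorial optimization \cite{Frank}. Our description of divisors by set functions follows \cite{FM,Ap}, and our intersection numbers are computed by elementary blow-downs as in \cite{FS}.

These results fall short of a complete answer. We do not prove that every free rational curve lies in the F-cone: such a curve need not meet $E$ at general points. Nor do we decide whether every F-nef divisor is pseudoeffective.

The paper is organized as follows. Section \ref{S:Prelim} translates intersection numbers into set functions. In Section \ref{S:Positivity} we prove three inequalities for these functions. Section \ref{S:General} deduces the Main Result and Theorem \ref{T:Surfaces}.

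\section{Preliminaries on $\M_{0,n}$}\label{S:Prelim}

We work over an algebraically closed field $k$ of arbitrary characteristic. All our statements are trivial for $n=4$, so we assume $n\ge5$. Put $V=\{1,\dots,n\}$ and $U=V\setminus\{n\}$. We write $AB$ for the union of disjoint sets $A$ and $B$, and $a$ for $\{a\}$. A set \emph{separates} two points if it contains exactly one of them.

We use the following standard facts \cite{Keel,Kapranov,KM}. The boundary divisors $\Delta_X=\Delta_{V\setminus X}$ are indexed by the partitions of $V$ into two parts of size at least two, and they generate $\Pic(\M_{0,n})$. For $a\ne b$ we have
\begin{equation}\label{E:Keel}
\psi_a+\psi_b=\sum_{a\in X,\ b\notin X}\Delta_X .
\end{equation}
The class of an F-curve $F$ is determined by a partition of $V$ into four non-empty parts. The number $\Delta_X\cdot F$ is $1$ if $X$ is a union of two parts, $-1$ if $X$ or its complement is a part, and $0$ otherwise. The number $\psi_a\cdot F$ is $1$ if $\{a\}$ is a part, and $0$ otherwise.

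Kapranov's morphism is given by $|\psi_n|$. Its exceptional divisor is
\[
E=\sum_{I\subsetneq U,\ |I|\ge3}\Delta_I,
\]
and $\psi_n$ together with the components of $E$ is a basis of $\Pic(\M_{0,n})$. There are pairwise distinct sections
\begin{equation}\label{E:Sections}
x_a\in H^0(\M_{0,n},\psi_n),\qquad a\in U,
\end{equation}
such that $x_a-x_b$ vanishes on $\Delta_I$ whenever $a,b\in I\subsetneq U$. They are the positions of the marked points when the $n$th is at $\infty$ and the first is at $0$.

\subsection{Admissible functions}
Let $\Gamma$ be an abelian group with a submonoid $\Gamma_+$, and write $x\le y$ if $y-x\in\Gamma_+$.

\begin{definition}
A $\Gamma$-valued function $f$ on the subsets of a finite set is \emph{admissible} if it vanishes on sets of size at most one, is non-negative on sets of size two, and satisfies
\[
F_f(A,B,C):=f(ABC)-f(AB)-f(AC)-f(BC)+f(A)+f(B)+f(C)\ge0
\]
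for all pairwise disjoint $A,B,C$.
\end{definition}

Note that $F_f(A,B,C)=0$ if one of the three sets is empty. We need two examples. The first has curve classes as its values.

\begin{lemma}\label{L:Universal}
Let $\Gamma=\Hom(\Pic(\M_{0,n}),\ZZ)$, and let $\Gamma_+$ be the monoid generated by the F-curves. There is an admissible function $\ell$ on the subsets of $U$ such that every $\beta\in\Gamma$ satisfies
\begin{equation}\label{E:Class}
\beta=(\psi_n\cdot\beta)\,\ell(U)-\sum_{I\subsetneq U,\ |I|\ge3}(\Delta_I\cdot\beta)\,\ell(I).
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell(I)=0$ for $|I|\le2$. Let the remaining values $\ell(U),\ell(I)$ form the basis dual to $\psi_n,-\Delta_I$. Then \eqref{E:Class} holds. Applied to the F-curve with parts $A,B,C$ and $V\setminus ABC\ni n$, it shows that the class of this curve is $F_\ell(A,B,C)$.
\end{proof}

The second example comes from divisors. Call a real function $\sigma$ on the subsets of $V$ \emph{symmetric} if $\sigma(\emptyset)=0$ and $\sigma(X)=\sigma(V\setminus X)$. For such a function, put
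\[
D_\sigma=\sum\sigma(X)\Delta_X-\sum_{a\in V}\sigma(a)\psi_a,\qquad
f_\sigma(X)=\sum_{a\in X}\sigma(a)-\sigma(X),
\]
where the first sum contains each boundary divisor once.

\begin{lemma}\label{L:Normalize}
Every F-nef real divisor class $D$ is of the form $D_\sigma$, where $\sigma$ is symmetric, $f_\sigma$ vanishes on sets of size two, and $f_\sigma$ is admissible. If $D$ is invariant under a subgroup $G\subset S_n$, then $\sigma$ can be taken $G$-invariant.
\end{lemma}

\begin{proof}
Write $D=D_\sigma$ in any way. Let $\chi_{ab}(X)$ be $1$ if $X$ separates $a$ and $b$, and $0$ otherwise. By \eqref{E:Keel}, adding $c\chi_{ab}$ to $\sigma$ does not change $D_\sigma$. It adds $2c$ to $f_\sigma(ab)$ and does not change $f_\sigma$ on any other pair. So we can make $f_\sigma$ vanish on all pairs, and then average over $G$.

For disjoint non-empty $A,B,C$ we have
\[
F_{f_\sigma}(A,B,C)=\sigma(AB)+\sigma(AC)+\sigma(BC)-\sigma(A)-\sigma(B)-\sigma(C)-\sigma(ABC).
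\]
This is zero if $ABC=V$. Otherwise it is the degree of $D$ on an F-curve.
\end{proof}

\subsection{Ruled families}
In a ruled family, each node $p$ of a fiber divides that fiber into two parts. Let $X_p\subset V$ be the set of sections meeting one of the parts. It may have any size.

\begin{lemma}\label{L:Degree}
Let $\beta$ be the class of a ruled family.
\begin{itemize}
\item[(a)] The number of nodes $p$ such that $X_p$ separates $a$ and $b$ is $-(C_a-C_b)^2$.
\item[(b)] If $\sigma$ is symmetric and $f_\sigma$ vanishes on sets of size two, then
\[
D_\sigma\cdot\beta=\sum_p\sigma(X_p)+\sum_{a\in V}\sigma(a)\,C_a^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since its fibers are reduced, $S$ is obtained from a $\PP^1$-bundle by successively blowing up smooth points of fibers. On a $\PP^1$-bundle both numbers in (a) are zero. A blow-up raises both by one if its center lies on exactly one of $C_a$ and $C_b$, and otherwise changes neither. This proves (a); compare \cite[Lemma 3.1]{FS}.

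Blowing up a smooth point of a fiber which lies on the set $Y$ of sections changes the right-hand side of (b) by $-f_\sigma(Y)$. This is zero if $|Y|\le2$. We may therefore blow up until the sections are disjoint, and then repeatedly contract the $(-1)$-curves in fibers which meet at most one section. The result is the minimal resolution of the stable family, where (b) is the definition of the degrees of $\Delta_X$ and $\psi_a$.
\end{proof}

\section{Positivity for admissible functions}\label{S:Positivity}

In this section $U$ and $V$ are arbitrary non-empty finite sets. Let $f$ be an admissible function on $U$. For disjoint sets $A$ and $B$, put
\[
h(A,B)=f(AB)-f(A)-f(B).
\]
Given a partition $U=S_1\sqcup\dots\sqcup S_t$, let $\bar U=\{1,\dots,t\}$. We write $\bar K$ for the image of $K\subset U$ in $\bar U$, and $\widetilde T$ for the preimage of $T\subset\bar U$. The \emph{quotient} of $f$ is
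\[
\bar f(T)=f(\widetilde T)-\sum_{j\in T}f(S_j).
\]

\begin{lemma}\label{L:Basic}
\begin{itemize}
\item[]
\item[(a)] The function $h$ is non-negative, and it is superadditive and increasing in each argument. In particular, $\sum_jh(A_j,B_j)\le h(A,B)$ if the $A_j$ are disjoint subsets of $A$ and the $B_j$ are subsets of $B$.
\item[(b)] If $I_1,\dots,I_r$ are disjoint, where $r\ge0$, then $\sum_jf(I_j)\le f(U)$.
\item[(c)] For all $I$ and $J$ we have $f(I)+f(J)+h(I\setminus J,J\setminus I)\le f(I\cup J)+f(I\cap J)$.
\item[(d)] The quotient $\bar f$ is admissible, and $f(K)\le\bar f(\bar K)+\sum_jf(K\cap S_j)$ for all $K\subset U$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $h(AB,C)-h(A,C)-h(B,C)=F_f(A,B,C)\ge0$, so $h$ is superadditive. Iterating gives $h(A,B)\ge\sum_{a\in A,\,b\in B}f(ab)\ge0$, and (a) follows. It follows in turn that $f$ is superadditive and non-negative, which gives (b). The difference of the two sides of (c) is $F_f(I\setminus J,J\setminus I,I\cap J)$.

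In (d), the values of $\bar f$ on pairs are values of $h$, and the values of $F_{\bar f}$ are values of $F_f$. So $\bar f$ is admissible. Now enlarge $K$ by adjoining, one at a time, the parts $S_j$ that it meets. By (c), each step increases $f$ by at least $f(S_j)-f(K\cap S_j)$. Summing gives the inequality.
\end{proof}

Let $\cI=(I_1,\dots,I_s)$ be a list of subsets of $U$, with repetitions allowed. For $T\subset U$, put
\[
\rho_\cI(T)=\sum_{p=1}^s\max(|I_p\cap T|-1,0).
\]
Each summand is a convex function of $|I_p\cap T|$, so
\begin{equation}\label{E:Super}
\rho_\cI(T)+\rho_\cI(T')\le\rho_\cI(T\cup T')+\rho_\cI(T\cap T').
\end{equation}
Given a partition of $U$, the list $\bar\cI$ of images satisfies
\begin{equation}\label{E:Quotient}
\rho_\cI(\widetilde T)=\rho_{\bar\cI}(T)+\sum_{j\in T}\rho_\cI(S_j)\qquad (T\subset\bar U),
\end{equation}
as one checks for each $I_p$ separately.

\begin{definition}
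Let $d\ge0$ be an integer. The list $\cI$ is \emph{$d$-sparse} if
\[
\rho_\cI(T)<(d+1)(|T|-1)\quad\text{for all $T\subset U$ with $|T|\ge2$.}
\]
\end{definition}

\begin{lemma}[Key Lemma]\label{L:Key}
If $f$ is admissible and $\cI$ is $d$-sparse, then
\[
\sum_{p=1}^sf(I_p)\le d\,f(U).
\]
\end{lemma}

\begin{proof}
We use induction on $|U|$ and, for fixed $U$ and $s$, descending induction on $\sum_p|I_p|^2$. If $|U|=1$, both sides vanish.

Suppose first that any two members of $\cI$ are disjoint or nested. Discard those of size at most one. Sparsity for $|T|=2$ shows that a chain of the remaining members has length at most $d$. Hence they can be divided, according to their depth, into $d$ families of disjoint sets, some possibly empty. Lemma \ref{L:Basic}(b) gives the result.

Otherwise there are members $I$ and $J$ such that $A=I\setminus J$, $B=J\setminus I$ and $I\cap J$ are all non-empty. Let $\cI'=(I'_p)$ be obtained by replacing $I,J$ with $I\cup J,I\cap J$. This increases $\sum|I_p|^2$, and Lemma \ref{L:Basic}(c) gives
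\begin{equation}\label{E:Uncross}
\sum_pf(I_p)+h(A,B)\le\sum_pf(I'_p).
\end{equation}
If $\cI'$ is $d$-sparse, we are done by induction. Assume that it is not.

We have $\rho_{\cI'}(T)=\rho_\cI(T)+1$ if $T$ meets both $A$ and $B$ but misses $I\cap J$, and $\rho_{\cI'}(T)=\rho_\cI(T)$ otherwise. Therefore
\[
\rho_{\cI'}(T)\le(d+1)(|T|-1)\quad\text{for all non-empty $T$.}
\]
Call $T$ \emph{critical} if equality holds. Singletons are critical, and by \eqref{E:Super} the union of two intersecting critical sets is critical. So the maximal critical sets form a partition $U=S_1\sqcup\dots\sqcup S_t$. Let $S_1,\dots,S_r$ be the parts of size at least two. Since $\cI'$ is not $d$-sparse, $r\ge1$, and so $|\bar U|<|U|$. Since $\cI$ is $d$-sparse, $S_1,\dots,S_r$ miss $I\cap J$, so they are proper subsets of $U$.

For $j\le r$ the list $(I_p\cap S_j)$ is $d$-sparse on $S_j$. It differs from $(I'_p\cap S_j)$ only in that the disjoint sets $A\cap S_j$ and $B\cap S_j$ have been merged. By induction,
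\begin{equation}\label{E:Inner}
\sum_pf(I'_p\cap S_j)\le d\,f(S_j)+h(A\cap S_j,B\cap S_j).
\end{equation}

If $T\subset\bar U$ has at least two elements, then $\widetilde T$ is not critical. By \eqref{E:Quotient},
\[
\rho_{\overline{\cI'}}(T)<(d+1)(|\widetilde T|-1)-\sum_{j\in T}(d+1)(|S_j|-1)=(d+1)(|T|-1).
\]
Thus $\overline{\cI'}$ is $d$-sparse. By induction,
\begin{equation}\label{E:Outer}
\sum_p\bar f(\overline{I'_p})\le d\,\bar f(\bar U)=d\,f(U)-d\sum_{j\le r}f(S_j).
\end{equation}
Add \eqref{E:Outer} and the inequalities \eqref{E:Inner}. By Lemma \ref{L:Basic}(d) and (a),
\[
\sum_pf(I'_p)\le d\,f(U)+\sum_{j\le r}h(A\cap S_j,B\cap S_j)\le d\,f(U)+h(A,B).
\]
Together with \eqref{E:Uncross}, this proves the lemma.
\end{proof}

For the rest of this section, $\sigma$ is a symmetric function on $V$ such that $f=f_\sigma$ is admissible. In this case
\[
h(A,B)=\sigma(A)+\sigma(B)-\sigma(AB).
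\]
So $\sigma$ is subadditive on disjoint sets, and $2\sigma(X)=h(X,V\setminus X)\ge0$. Given a partition of $V$, the function $\bar\sigma(T)=\sigma(\widetilde T)$ is symmetric, and $f_{\bar\sigma}=\bar f$ is admissible.

\begin{proposition}\label{P:Even}
Let $o\in V$, where $|V|\ge2$, and let $e\in\ZZ$. Let $X_1,\dots,X_s$ be subsets of $V\setminus o$. Suppose that each point of $V\setminus o$ lies in at least $e+1$ of them, and that any two points of $V\setminus o$ are separated by a positive even number of them. Then
\[
\sum_p\sigma(X_p)\ge e\,\sigma(o)+\sum_{a\ne o}\sigma(a).
\]
\end{proposition}

\begin{proof}
We use induction on $|V|$ and descending induction on $\sum|X_p|^2$.

Suppose that the $X_p$ form a chain. Number $V\setminus o$ as $a_1,\dots,a_m$ so that every $X_p$ is one of the sets $Y_j=\{a_1,\dots,a_j\}$, $0\le j\le m$. Each of $Y_1,\dots,Y_{m-1}$ occurs at least twice, and $Y_m$ occurs at least $e+1$ times. The complement of $a_j$ is the disjoint union of $Y_{j-1}$ and $V\setminus Y_j$, so $\sigma(a_j)\le\sigma(Y_{j-1})+\sigma(Y_j)$. Sum over $j$ and use $\sigma(Y_m)=\sigma(o)$.

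Otherwise there are members $X$ and $Y$ with $A=X\setminus Y$ and $B=Y\setminus X$ non-empty. Replace them by $X\cup Y$ and $X\cap Y$, and call the new list $(X'_p)$. This increases $\sum|X_p|^2$. By Lemma \ref{L:Basic}(c),
\[
\sum_p\sigma(X_p)\ge\sum_p\sigma(X'_p)+h(A,B).
\]
The number of members containing a given point is unchanged. The number separating a point of $A$ from a point of $B$ drops by two, and all other separation numbers are unchanged. The pairs of points of $V\setminus o$ that are no longer separated are therefore disjoint pairs $\{a_j,b_j\}$, $1\le j\le r$, with $a_j\in A$ and $b_j\in B$; here $r$ may be zero. Identify the two points of each pair. The new list descends to the quotient and satisfies the hypotheses there. By induction,
\[
\sum_p\sigma(X'_p)\ge e\,\sigma(o)+\sum_{a\ne o}\sigma(a)-\sum_jh(a_j,b_j).
\]
Since $\sum_jh(a_j,b_j)\le h(A,B)$, the proposition follows.
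\end{proof}

Our last inequality bounds an invariant function by a sum of squares. As in the definition of the Shapley value \cite{Shapley}, the proof builds up a set in random order.

\begin{proposition}\label{P:Squares}
Let $V=V_1\sqcup\dots\sqcup V_r$ with $|V_i|=t_i\ge1$, and suppose that $\sigma$ is invariant under $\prod_i\mathrm{Sym}(V_i)$. Let $d_i\ge0$ be its value on a point of $V_i$. If $|X\cap V_i|=y_i$, then
\[
\sigma(X)\ge\sum_{i=1}^rd_i\,\frac{y_i(t_i-y_i)}{t_i}.
\]
\end{proposition}

\begin{proof}
We must show that $f(X)\le\sum_id_iy_i^2/t_i$. Number each $V_i$ so that the points of $X$ come first. Let $u_1,\dots,u_r$ be independent and uniformly distributed in $(0,1)$, and let the $l$th point of $V_i$ arrive at time $(l-1+u_i)/t_i$. Almost surely all arrival times are distinct. Let $P_a$ be the set of points arriving before $a$. Telescoping and Lemma \ref{L:Basic}(a) give
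\begin{equation}\label{E:Order}
f(X)=\sum_{a\in X}h(a,P_a\cap X)\le\sum_{a\in X}h(a,P_a).
\end{equation}

Let $N_j(\tau)$ be the number of points of $V_j$ arriving in $(0,\tau]$. For $0<\tau\le1$, let $g_i(\tau)$ be the expectation of $h(a,Y)$, where $a\in V_i$, and $Y\not\ni a$ has $\lceil\tau t_i\rceil-1$ points in $V_i$ and $N_j(\tau)$ points in $V_j$ for each $j\ne i$. This is well defined by invariance. It is the conditional expectation of $h(a,P_a)$, given that a point $a\in V_i$ arrives at time $\tau$. Taking expectations in \eqref{E:Order},
\begin{equation}\label{E:Integral}
f(X)\le\sum_it_i\,\Phi_i(y_i/t_i),\qquad\text{where}\quad\Phi_i(x)=\int_0^xg_i(\tau)\,d\tau .
\end{equation}

Suppose that $\tau+\tau'\le1$. The vector $(N_j(\tau+\tau')-N_j(\tau))_j$ has the same distribution as $(N_j(\tau'))_j$, and
\[
(\lceil\tau t_i\rceil-1)+(\lceil\tau't_i\rceil-1)\le\lceil(\tau+\tau')t_i\rceil-1 .
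\]
By Lemma \ref{L:Basic}(a), it follows that $g_i(\tau)+g_i(\tau')\le g_i(\tau+\tau')$. Hence
\[
2\Phi_i(x)=\int_0^x\bigl(g_i(\tau)+g_i(x-\tau)\bigr)\,d\tau\le x\,g_i(x).
\]
So the locally Lipschitz function $\Phi_i(x)/x^2$ is non-decreasing on $(0,1]$. Moreover $2\Phi_i(1)\le g_i(1)=h(a,V\setminus a)=2d_i$. Thus $\Phi_i(x)\le d_ix^2$, and \eqref{E:Integral} completes the proof.
\end{proof}

\section{Curves in general position}\label{S:General}

\subsection{General singular fibers}
The Key Lemma gives a numerical criterion for a class to be a sum of F-curves.

\begin{theorem}\label{T:Numerical}
Let $\beta$ be an integral curve class on $\M_{0,n}$ which is non-negative on $\psi_n$ and on each component of $E$. Put $d=\psi_n\cdot\beta$. Let $\cI$ be the list containing $\Delta_I\cdot\beta$ copies of each $I\subsetneq U$ with $|I|\ge3$. If $\cI$ is $d$-sparse, then $\beta$ is a non-negative integral combination of F-curves.
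\end{theorem}

\begin{proof}
Apply Lemma \ref{L:Key} to the function $\ell$ of Lemma \ref{L:Universal}, and use \eqref{E:Class}.
\end{proof}

To verify sparsity, we use the fact that generic Reed--Solomon codes attain the generalized Singleton bound of Shangguan and Tamo \cite{ST} for average-radius list decoding. Its proof rests on the GM-MDS theorem of Lovett \cite{Lovett} and of Yildiz and Hassibi \cite{YH}.

\begin{theorem}[Brakensiek--Gopi--Makam \cite{BGM}]\label{T:BGM}
Let $K$ be a field, let $t_1,\dots,t_s\in K$ be algebraically independent over the prime field, and let $0\le d<s$. If $x_0,\dots,x_L\in K[t]$ are distinct polynomials of degree at most $d$, where $L\ge1$, and $y\in K^s$, then
\[
\sum_{a=0}^L\#\{p: x_a(t_p)\ne y_p\}>L(s-d-1).
\]
\end{theorem}

We need this statement on an arbitrary curve, for line bundles which may depend on the points.

\begin{proposition}\label{P:General}
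Let $B$ be a smooth projective curve and let $s\ge1$. There is a dense open set $\Omega\subset B^s$ with the following property. Let $(z_1,\dots,z_s)\in\Omega$, let $\mathcal L$ be a line bundle of degree $d\ge0$ on $B$, and let $(x_a)_{a\in U}$ be any finite family of distinct sections of $\mathcal L$. Let $\cI=(I_1,\dots,I_s)$ be a list of subsets of $U$ such that
\begin{equation}\label{E:Agree}
x_a(z_p)=x_b(z_p)\quad\text{whenever $a,b\in I_p$.}
\end{equation}
Then $\cI$ is $d$-sparse.
\end{proposition}

\begin{proof}
If $d\ge s$, every list of length $s$ is $d$-sparse. So we may fix $d<s$.

Call a list $\cI$ of $s$ subsets of a set $T$ \emph{minimal} if $|T|\ge2$ and $\rho_\cI(T)\ge(d+1)(|T|-1)$, while its restriction to every proper subset of $T$ is $d$-sparse. Every list which is not $d$-sparse restricts to a minimal list on some subset. There are only finitely many minimal lists up to isomorphism. Indeed, suppose that $|T|\ge3$. Comparing $T$ with $T\setminus a$ shows that each $a\in T$ lies in more than $d+1$ members. Two points lie in at most $d$ common members. So distinct points lie in different sets of members, and $|T|\le2^s$.

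It therefore suffices to fix a minimal list $\cI$ on $T$, and to show that for general $(z_p)$ no line bundle of degree $d$ has distinct sections $(x_a)_{a\in T}$ satisfying \eqref{E:Agree}.

\emph{Step 1: polynomials.} Let $K=k(t_1,\dots,t_s)$. We claim that if polynomials $x_a\in K[t]$ of degree at most $d$, $a\in T$, satisfy \eqref{E:Agree} at the points $t_p$, then they are all equal. If not, partition $T$ into $L+1\ge2$ parts $S_j$ according to the value of $x_a$. For each $p$, at least $\max(|\bar I_p|,1)$ of the $L+1$ distinct polynomials take a common value $y_p$ at $t_p$. Theorem \ref{T:BGM} gives
\[
(L+1)s-\bigl(s+\rho_{\bar\cI}(\bar T)\bigr)>L(s-d-1),
\]
that is, $\rho_{\bar\cI}(\bar T)<(d+1)L$. By minimality, $\rho_\cI(S_j)\le(d+1)(|S_j|-1)$ for each $j$. Now \eqref{E:Quotient} gives $\rho_\cI(T)<(d+1)(|T|-1)$, a contradiction.

\emph{Step 2: one line bundle on $B$.} Let $g$ be the genus of $B$. Choose a point $P\in B$ and a line bundle $\mathcal N$ of degree $g-1$ without sections, and put $\mathcal L_0=\mathcal N((d+1)P)$. Since $H^0(\mathcal N)=H^1(\mathcal N)=0$, the space $W=H^0(\mathcal L_0)$ maps isomorphically onto the space of $d$-jets at $P$. In a local parameter $t$ and a local trivialization, it thus has a basis
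\[
w_j=t^j+O(t^{d+1}),\qquad 0\le j\le d .
\]
For $x_a\in W$, the conditions \eqref{E:Agree} are linear equations on $W^T/W$, where $W$ is embedded diagonally. The set of $(z_p)\in B^s$ for which they have only the zero solution is open. To see that it is non-empty, consider the $K((\epsilon))$-points $z_p$ of $B$ given by $t=\epsilon t_p$. We have
\[
\epsilon^{-j}w_j(z_p)\equiv t_p^{\,j}\pmod\epsilon .
\]
In the basis $\epsilon^{-j}w_j$, the equations therefore have coefficients in $K[[\epsilon]]$, and they reduce modulo $\epsilon$ to the equations of Step 1. Hence they have only the zero solution.

\emph{Step 3: all line bundles.} Let $(z_p)$ lie in the open set of Step 2, and let $\mathcal L$ have degree $d$. The line bundle $\mathcal L_0\otimes\mathcal L^{-1}$ has degree $g$, so it has a non-zero section $u$. If sections $x_a$ of $\mathcal L$ satisfy \eqref{E:Agree}, then so do the sections $ux_a\in W$. By Step 2 they are all equal.
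\end{proof}

\begin{proof}[Proof of the Main Result]
Adding a point if necessary, we may assume $s\ge1$. Let $(z_1,\dots,z_s)\in\Omega$ consist of distinct points. Since $\phi^*E\le\sum z_p$, each $\phi(z_p)$ lies on at most one component $\Delta_{I_p}$ of $E$, which $B$ meets there with multiplicity one. Put $I_p=\emptyset$ if there is no such component. Apart from its empty members, $(I_p)$ is the list attached to $\phi_*[B]$ in Theorem \ref{T:Numerical}.

Since $\phi(B)$ meets $M_{0,n}$, the sections \eqref{E:Sections} pull back to distinct sections of $\phi^*\psi_n$. They satisfy \eqref{E:Agree}. By Proposition \ref{P:General} the list is $d$-sparse for $d=\deg\phi^*\psi_n$, and Theorem \ref{T:Numerical} applies.
\end{proof}

\subsection{General ruled surfaces}
The F-cone is polyhedral, so a class belongs to it if and only if it is non-negative on every F-nef divisor.

\begin{proof}[Proof of Theorem \ref{T:Surfaces}, part 1]
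Let $D=D_\sigma$ be F-nef, with $\sigma$ as in Lemma \ref{L:Normalize}. Choose $o\in V$ such that $C_a^2\ge-1$ for all $a\ne o$, and put $e=-C_o^2$. At each node $p$, choose the side $X_p$ not containing $o$. To the list of these sets, add $C_a^2+1$ copies of $\{a\}$ for each $a\ne o$.

By Lemma \ref{L:Degree}(a), two points $a,b\ne o$ are separated by
\[
-(C_a-C_b)^2+(C_a^2+1)+(C_b^2+1)=2\,C_a\cdot C_b+2
\]
members of the enlarged list. A point $a\ne o$ lies in
\[
-(C_a-C_o)^2+C_a^2+1=2\,C_a\cdot C_o+e+1
\]
members. Distinct sections meet non-negatively, so Proposition \ref{P:Even} applies and gives
\[
\sum_p\sigma(X_p)+\sum_{a\ne o}(C_a^2+1)\,\sigma(a)\ge-C_o^2\,\sigma(o)+\sum_{a\ne o}\sigma(a).
\]
By Lemma \ref{L:Degree}(b), this says that $D\cdot\beta\ge0$.

Finally, a section of $\PP^1\times\PP^1\to\PP^1$ of self-intersection $2c$ moves in a family of dimension $2c+1$. So it passes through at most $2c+1$ members of a general finite set of points, and its strict transform has self-intersection at least $-1$.
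\end{proof}

\subsection{Multisections}
Let $V=V_1\sqcup\dots\sqcup V_r$ with $|V_i|=t_i\ge1$, and let $G=\prod_i\mathrm{Sym}(V_i)$. We obtain a lower bound for the degree of an invariant F-nef divisor on an arbitrary ruled family.

\begin{theorem}\label{T:Squares}
Let $D$ be a $G$-invariant F-nef divisor on $\M_{0,n}$. There are constants $d_1,\dots,d_r\ge0$ such that the class $\beta$ of every ruled family satisfies
\[
D\cdot\beta\ge\sum_{i=1}^r\frac{d_i}{t_i}\Bigl(\sum_{a\in V_i}C_a\Bigr)^2 .
\]
\end{theorem}

\begin{proof}
Write $D=D_\sigma$ with $\sigma$ invariant, as in Lemma \ref{L:Normalize}. Put $d_i=\sigma(a)$ for $a\in V_i$, and $y_{p,i}=|X_p\cap V_i|$. Summing Lemma \ref{L:Degree}(a) over the pairs in $V_i$ gives
\[
\sum_py_{p,i}(t_i-y_{p,i})=\Bigl(\sum_{a\in V_i}C_a\Bigr)^2-t_i\sum_{a\in V_i}C_a^2 .
\]
By Lemma \ref{L:Degree}(b) and Proposition \ref{P:Squares},
\[
D\cdot\beta\ge\sum_i\frac{d_i}{t_i}\Bigl(\sum_py_{p,i}(t_i-y_{p,i})+t_i\sum_{a\in V_i}C_a^2\Bigr)
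=\sum_i\frac{d_i}{t_i}\Bigl(\sum_{a\in V_i}C_a\Bigr)^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Surfaces}, part 2]
The degree of an F-nef divisor $D$ on the $G$-average of $\beta$ equals the degree of the $G$-average of $D$ on $\beta$. This is non-negative by Theorem \ref{T:Squares}.
\end{proof}

\begin{corollary}
Let $S\to B$ be a smooth projective surface whose fibers are reduced nodal curves of genus zero. Let $Z_1,\dots,Z_r\subset S$ be multisections of degrees $t_1,\dots,t_r$ with $Z_i^2\ge0$. Suppose that $\sum Z_i$ is generically \'etale over $B$, avoids the nodes of the fibers, and meets each fiber with multiplicity at most two at every point. Then the class of the induced curve $B\to\M_{0,n}/G$ is a non-negative combination of images of F-curves.
\end{corollary}

\begin{proof}
Make a finite base change that splits each $Z_i$ into sections, and take the minimal resolution of the total space. The result is a ruled family, and each $Z_i^2$ is multiplied by the degree of the base change. Apply Theorem \ref{T:Surfaces}, part 2.
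\end{proof}

\begin{remark}
No generality of $S$ is needed in this corollary. It applies, for example, to general members of sufficiently ample linear systems on the surfaces which carry the counterexamples of Theorem \ref{T:Alexeev}. Note also that attaching fixed pointed curves sends F-curves of $\M_{0,n}$ to curves numerically proportional to F-curves of $\M_{g,m}$. So all our results carry over to the families of stable curves obtained in this way.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A0} V. Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

\bibitem{Ap} V. Alexeev, \emph{Counterexamples to the F-conjecture in positive characteristic}, arXiv:2612.44928.

\bibitem{BGM} J. Brakensiek, S. Gopi and V. Makam, \emph{Generic Reed--Solomon codes achieve list-decoding capacity}, Proceedings of the 55th ACM Symposium on Theory of Computing (2023), 1488--1501.

\bibitem{CT} A.-M. Castravet and J. Tevelev, \emph{Rigid curves on $\M_{0,n}$ and arithmetic breaks}, Compact moduli spaces and vector bundles, Contemp. Math. 564 (2012), 19--67.

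\bibitem{FM} M. Fedorchuk and A. Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.

\bibitem{FS} M. Fedorchuk and D. I. Smyth, \emph{Ample divisors on $\M_{0,\mathcal A}$ (with applications to log MMP for $\M_{0,n}$)}, arXiv preprint, October 2008.

\bibitem{Frank} A. Frank, \emph{Connections in combinatorial optimization}, Oxford University Press, 2011.

\bibitem{GKM} A. Gibney, S. Keel and I. Morrison, \emph{Towards the ample cone of $\M_{g,n}$}, J. Amer. Math. Soc. 15 (2002), 273--294.

\bibitem{Kapranov} M. Kapranov, \emph{Chow quotients of Grassmannians I}, I. M. Gel'fand Seminar, Adv. Soviet Math. 16, Part 2 (1993), 29--110.

\bibitem{Keel} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992), 545--574.

\bibitem{KM} S. Keel and J. McKernan, \emph{Contractible extremal rays on $\M_{0,n}$}, arXiv:alg-geom/9607009.

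\bibitem{Lovett} S. Lovett, \emph{MDS matrices over small fields: a proof of the GM-MDS conjecture}, Proceedings of the 59th IEEE Symposium on Foundations of Computer Science (2018), 194--199.

\bibitem{Pixton} A. Pixton, \emph{A nonboundary nef divisor on $\M_{0,12}$}, Geom. Topol. 17 (2013), 1317--1324.

\bibitem{ST} C. Shangguan and I. Tamo, \emph{Combinatorial list-decoding of Reed--Solomon codes beyond the Johnson radius}, Proceedings of the 52nd ACM Symposium on Theory of Computing (2020), 538--551.

\bibitem{Shapley} L. S. Shapley, \emph{A value for $n$-person games}, Contributions to the theory of games II, Ann. of Math. Stud. 28 (1953), 307--317.

\bibitem{YH} H. Yildiz and B. Hassibi, \emph{Optimum linear codes with support-constrained generator matrices over small fields}, IEEE Trans. Inform. Theory 65 (2019), 7868--7875.

\end{thebibliography}

\end{document}
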